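\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{qn}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\til}{\widetilde}
\newcommand{\orb}{\pi_1^{\mathrm{orb}}}
\newcommand{\Ra}{\longrightarrow}

\begin{document}

\title{Three-manifold groups and dual complexes of degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fundamental groups of compact $3$-manifolds are fundamental groups of dual complexes of semistable degenerations of complex projective manifolds. We solve the same problem for groups with more than one end and for right-angled Artin groups. The restrictions come from a fibration theorem for dual complexes.
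\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \emph{degeneration} we mean a projective morphism $\cX\to D$ from a complex manifold onto a disc, with connected fibers and smooth away from $0$, whose central fiber $X_0$ is a reduced simple normal crossing divisor. Its \emph{dual complex} $\Delta$ has a $k$-simplex for each connected component of each intersection of $k+1$ components of $X_0$. The Berkovich analytification of the generic fiber deformation retracts onto $\Delta$ \cite{ber}. We call a group a \emph{degeneration group} if it is isomorphic to $\pi_1(\Delta)$ for a degeneration of some dimension.

It is an open problem to describe the complexes $\Delta$ that occur, even up to homotopy. Every finite connected simplicial complex is the dual complex of a projective simple normal crossing variety \cite{kol}, so any restriction must come from the smoothing. Cartwright \cite{car} proved that the dual complex of a degeneration of surfaces is not homeomorphic to a surface of negative Euler characteristic, and conjectured the same up to homotopy. In this paper we solve the realization problem for fundamental groups in three classes of groups, with no restriction on the dimension of the fibers.

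\begin{theorem}[See Theorem \ref{main}]\label{main0}
Let $N$ be a compact connected $3$-manifold, possibly non-orientable and possibly with boundary. Then $\pi_1(N)$ is a degeneration group if and only if it is
\begin{itemize}
\item virtually free, or
\item virtually abelian, or
\item virtually the product of a free group and $\Z$.
\end{itemize}
\end{theorem}

The corresponding problem was solved for K\"ahler groups and closed $3$-manifolds by Dimca and Suciu \cite{ds}. For quasiprojective groups it was treated by Biswas and Mj \cite{bm}. The answer here is different. Closed orientable surface groups of higher genus and the Heisenberg group are quasiprojective but are not degeneration groups, while the reverse holds for a free product of two non-cyclic finite groups.

Call a group \emph{nodal} if it is the fundamental group of a finite graph of finite groups whose edge groups are all cyclic. Nodal groups are virtually free.

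\begin{theorem}[See Theorem \ref{ends}]
Every two-ended group is a degeneration group. A finitely generated group with infinitely many ends is a degeneration group if and only if its quotient by some finite normal subgroup is nodal.
\end{theorem}

We also show that a right-angled Artin group is a degeneration group if and only if it is a product of free groups (Theorem \ref{raag}).

A degeneration group is a quotient of the fundamental group of a smooth fiber. This alone imposes nothing, since every finitely generated group is a quotient of a surface group. Our main step, Proposition \ref{key}, identifies what remains of the base of a pencil in this quotient. It gives the following fibration theorem.

\begin{theorem}[See Theorem \ref{fibration}]
Let $G$ be a degeneration group, and let $V\subset H^1(G,\R)$ be a subspace of dimension at least two on which the cup product vanishes. Then there is an exact sequence
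$$1\Ra H\Ra G\Ra Q\Ra 1$$
with $H$ finitely generated, $Q$ nodal, and $V\subset H^1(Q,\R)$.
\end{theorem}

Besides the classical theory of pencils, we use two arguments from the literature.
\begin{enumerate}
\item To obtain a pencil from the largeness of a $3$-manifold group, and then apply the Hempel--Jaco theorem to the group of its fiber, is the method of \cite[Section 3]{bm}.
\item To make a finite group action free by multiplying with one of Serre's varieties \cite{serre} is a standard device (see \cite[Lemma 3.6]{bm}). We need a version in which the finite group survives in the dual complex; this is Lemma \ref{serre}.
\end{enumerate}

Surface groups are $3$-manifold groups, so Theorem \ref{main0} includes the complex projective case of the conjecture in \cite{car}. Cartwright works with proper families over arbitrary rank one valuation rings. We do not treat that generality, nor do we describe all degeneration groups.

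\section{Preliminaries}

\subsection{Three-manifold groups}

A group is \emph{large} if some subgroup of finite index maps onto a non-abelian free group. The following statement rests on the Geometrization Theorem and on work of many authors, completed by Agol \cite{agol} and Wise \cite{wise}. See \cite{afw} for an account.

\begin{theorem}\label{large}
The fundamental group of a compact $3$-manifold is large, or is virtually abelian, or has a finite index subgroup $\Z^2\rtimes_M\Z$ of one of the following types:
\begin{enumerate}
\item (Nil) $M\in SL_2(\Z)$ is unipotent and is not the identity;
\item (Sol) $M\in SL_2(\Z)$ has a real eigenvalue $\lambda>1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{three}
Let $G$ be the fundamental group of a compact orientable $3$-manifold.
\begin{enumerate}
\item $G$ is a finite free product of finite groups, infinite cyclic groups and one-ended groups. Each one-ended factor is the fundamental group of a compact orientable irreducible $3$-manifold.
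\item If $H\lhd G$ is infinite and finitely generated, and $G/H$ is not virtually cyclic, then $H\cong\Z$.
\item If $G$ is one-ended and has an infinite cyclic normal subgroup, then $G$ is the fundamental group of a compact orientable Seifert-fibered manifold.
\end{enumerate}
\end{theorem}

Here (1) follows from the prime decomposition and the loop and sphere theorems, (2) is the Hempel--Jaco theorem \cite[Chapter 11]{hempel}, and (3) is the Seifert fiber space theorem; see \cite{afw}. We shall also use that a finitely generated group is virtually free if and only if it acts cocompactly on a tree with finite stabilizers \cite{kps}.

\subsection{Pencils}

Let $X$ be a connected complex projective manifold. A \emph{pencil} is a surjective morphism $f\colon X\to C$ with connected fibers onto a smooth curve, taken up to isomorphism of $C$. We make $C$ an orbifold by giving each point the greatest common divisor of the multiplicities of the components of its fiber. The pencil is \emph{hyperbolic} if this orbifold has negative Euler characteristic. Otherwise $\orb(C)$ is virtually abelian. Let $K_f\subset\pi_1(X)$ be the image of the fundamental group of a smooth fiber. It is finitely generated.

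\begin{theorem}\label{pencils}
With this notation the following hold.
\begin{enumerate}
\item $K_f$ is the kernel of a natural surjection $f_*\colon\pi_1(X)\to\orb(C)$ \cite{cko}.
\item $X$ has finitely many hyperbolic pencils \cite{delz}.
\item A subspace of $H^1(X,\R)$ of dimension at least two on which the cup product vanishes lies in $f^*H^1(C,\R)$, for a pencil with $C$ of genus at least two \cite{cat}.
\item If $\chi\colon\pi_1(X)\to\C^*$ is not unitary and $H^1(X,\C_\chi)\ne0$, then $\chi$ is trivial on $K_f$ for some pencil $f$ \cite{beau}.
\item Over the set of regular values of a pencil $f$, every rank one local subsystem of $R^1f_*\C$ has finite monodromy \cite[4.2.8]{del}.
\item A connected covering space of $X$ with at least three ends admits a proper holomorphic map onto a Riemann surface \cite{nr}.
\end{enumerate}
\end{theorem}

\subsection{Dual complexes}

Let $\cX\to D$ be a degeneration. Discs will be shrunk whenever necessary. Write $X_v$ for the components of $X_0$, and $X_v^\circ$ for the set of points of $X_v$ lying on no other component. The projection is a submersion along $X_v^\circ$, so a loop in $X_v^\circ$ can be pushed into a nearby fiber $X_t$.

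By \cite{clem}, $\cX$ deformation retracts onto $X_0$. The resulting map $c\colon X_t\to X_0$ has connected fibers, and $c^{-1}(X_v)$ is a manifold with corners whose interior is $X_v^\circ$. The components of the intersections of the sets $c^{-1}(X_v)$ correspond to the simplices of $\Delta$. Hence a covering of $X_0$, or of $X_t$, is pulled back from $\Delta$ exactly when it is trivial over every $X_v$, or over every $c^{-1}(X_v)$, respectively. We obtain a surjection
$$q\colon\pi_1(X_t)\Ra\pi_1(\Delta),$$
whose kernel is normally generated by the loops pushed from the sets $X_v^\circ$.

We shall need to change the central fiber. Let $\M$ be the algebraically closed field of convergent Puiseux series in $t$. A \emph{variety over $\M$} will always be smooth, connected and projective. Such a variety $X$ defines projective manifolds $X_t$ for small $t>0$, and parallel transport identifies their fundamental groups.

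A \emph{model} of $X$ is a flat projective family with generic fiber $X$ over a disc with coordinate $t^{1/m}$, for some $m$. It is \emph{semistable} if it is a degeneration. Every degeneration is a semistable model of its generic fiber. By semistable reduction \cite{kkms}, any finite set of models is dominated by a semistable model, after increasing $m$.

\begin{lemma}\label{models}
Let $\cY$ be a model of $X$. Let $\cX$ be a semistable model dominating $\cY$, with associated homomorphism $q$.
\begin{enumerate}
\item Let $\gamma$ be a loop in $Y_0$ along which the morphism $\cY\to D$ is smooth. Then $\gamma$, pushed into $X_t$, lies in $\ker q$.
\item If a covering of $\cY$ is trivial over every irreducible component of $Y_0$, then its monodromy on $X_t$ factors through $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The base change of $\cY$ is a manifold along the smooth locus of the morphism. The proper birational map from $\cX$ is an isomorphism over this locus outside a subset of codimension two. After a homotopy in $Y_0$, the loop $\gamma$ avoids that subset. It is then a loop in some $X_v^\circ$, which proves (1).

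Each $X_v$ maps into an irreducible component of $Y_0$. So the covering in (2) pulls back to a covering of $\cX$ that is trivial over every $X_v$.
\end{proof}

\begin{cor}\label{functor}
The kernel of $q$ does not depend on the semistable model. Write $q_X\colon\pi_1(X_t)\to G(X)$ for the resulting quotient.
\begin{enumerate}
\item $\ker q_{X\times Y}=\ker q_X\times\ker q_Y$. In particular $G(X\times Y)=G(X)\times G(Y)$.
\item Let $X'\to X$ be the covering defined by a finite index subgroup $G'$ of $G(X)$. Then $\ker q_{X'}=\ker q_X$ and $G(X')=G'$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\cY$ is also semistable in Lemma \ref{models}, the two parts of the lemma give the two inclusions between the kernels. For (1), apply the lemma in the same way to the fiber product of semistable models of $X$ and $Y$. For (2), a finite covering $\Delta'\to\Delta$ pulls back to a finite \'etale covering of $\cX$, which is a degeneration with dual complex $\Delta'$.
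\end{proof}

Thus the degeneration groups are the groups $G(X)$, and they are closed under finite products and under passage to finite index subgroups. We write $\til X_t\to X_t$ for the Galois covering with group $G(X)$.

\section{A fibration theorem}

In this section $X$ is a variety over $\M$, and $G=G(X)$, $q=q_X$.

\begin{lemma}\label{spread}
There are finitely many pencils of $X$, defined over $\M$, whose specializations are exactly the hyperbolic pencils of $X_t$ for all small $t>0$ outside a countable set. For these $t$, specialization preserves the orbifold structures of the bases.
\end{lemma}

\begin{proof}
Let $X$ be defined by $X_E$ over a finitely generated subfield $E\subset\M$, and take any embedding $\overline E\to\C$. The group $\mathrm{Aut}(\C/\overline E)$ permutes the hyperbolic pencils of $X_E\otimes\C$, which are finite in number by Theorem \ref{pencils}(2). A pencil is determined by the curve that its fibers trace in the Chow variety. This curve has finitely many conjugates, so it is defined over $\overline E$. After a finite extension of $E$, we may therefore assume that all hyperbolic pencils, and the orbifold points of their bases, are defined over $E$.

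The countable field $E$ consists of meromorphic functions on a single disc with coordinate $t^{1/m}$. Outside a countable set of points, evaluation is an embedding $E\to\C$, and it identifies $X_E\otimes\C$ with $X_t$. The lemma follows.
\end{proof}

For a pencil $f$ of $X_t$, put
$$H_f=q(K_f),\qquad Q_f=G/H_f .$$
By Theorem \ref{pencils}(1), $H_f$ is a finitely generated normal subgroup of $G$.

\begin{prop}\label{key}
There are arbitrarily small $t>0$ such that $Q_f$ is nodal for every hyperbolic pencil $f$ of $X_t$.
\end{prop}

\begin{proof}
It suffices to treat one of the pencils $f\colon X\to C$ of Lemma \ref{spread}, for all sufficiently small $t$ outside the countable set. By Theorem \ref{pencils}(1),
\begin{equation}\label{quot}
Q_f=\orb(C_t)/f_*(\ker q).
\end{equation}

Mark the orbifold points of $C$. Since the orbifold is hyperbolic, the marked curve has a stable model $\cC$. Choose a semistable model $\cX$ of $X$ dominating the closure of the graph of $f$, and pull $\cC$ back to the same disc, whose coordinate we again call $t$. Then $f$ extends to a surjective morphism $\cX\to\cC$. Near a node of $C_0$ the family $\cC$ has an equation $xy=t^k$. The marked sections are disjoint and avoid the nodes.

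The vanishing cycles cut $C_t$ into suborbifolds $S_w$, one for each component $C_w$ of $C_0$. Put $P_w=\orb(S_w)$. By van Kampen's theorem, $\orb(C_t)$ is the fundamental group of a graph of groups. Its vertex groups are the $P_w$, and its edge groups are generated by the vanishing cycles. Each of the first two steps below involves only finitely many loops, so a single small $t$ serves for all of them.

\medskip
\noindent{\bf Step 1:} \emph{$f_*(\ker q)$ is normally generated by elements of the groups $P_w$.}

Suppose that a point $p\in X_v^\circ$ maps to a node. Near $p$, the function $t$ is a local coordinate and $(f^*x)(f^*y)=t^k$. Both factors vanish at $p$, so each is a unit times a positive power of $t$. Hence a neighborhood of $p$ in $X_v$ maps to the node, and so does all of $X_v$.

Thus $f(X_v^\circ)$ is either a single node, or is contained in one component $C_w$ and avoids the nodes. Push generators of $\pi_1(X_v^\circ)$ into $X_t$. In the first case their images lie in an annulus around a vanishing cycle, and in the second case they lie in $S_w$. In both cases the images are conjugate into a group $P_w$. As $v$ varies, these loops normally generate $\ker q$.

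\medskip
\noindent{\bf Step 2:} \emph{Each $P_w$ has finite image in $Q_f$.}

Let $U\subset C_w$ be the complement of the nodes and marked points. Pushing loops into $C_t$ gives a surjection $\pi_1(U)\to P_w$. Some component $X_v$ maps onto $C_w$, so
$$X_v^\circ\cap f^{-1}(U)\Ra U$$
is a dominant morphism of smooth connected varieties. Its image on fundamental groups therefore has finite index. Loops in the source push into $\ker q$, and pushing commutes with $f$ up to homotopy. Hence a finite index subgroup of $P_w$ dies in \eqref{quot}.

\medskip
\noindent{\bf Step 3:} \emph{$Q_f$ is nodal.}

Replace every vertex group and edge group by its image in $Q_f$. The two images of a vanishing cycle in the adjacent vertex groups are conjugate in $Q_f$, so they have the same order. We thus obtain a graph of finite groups with cyclic edge groups and injective edge maps. Let $Q'$ be its fundamental group. The quotient map factors through surjections
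$$\orb(C_t)\Ra Q'\Ra Q_f .$$
By Step 1, the kernel of the composite is normally generated by elements of the $P_w$. These elements die in $Q_f$, hence in the vertex groups of $Q'$. Therefore $Q'\to Q_f$ is an isomorphism.
\end{proof}

From now on, pencils are taken on a fiber $X_t$ given by Proposition \ref{key}.

\begin{theorem}\label{fibration}
Let $V\subset H^1(G,\R)$ be a subspace of dimension at least two on which the cup product vanishes. Then there is an exact sequence
$$1\Ra H\Ra G\Ra Q\Ra 1$$
with $H$ finitely generated, $Q$ nodal, and $V\subset H^1(Q,\R)$. In particular $Q$ has a non-abelian free subgroup of finite index.
\end{theorem}

\begin{proof}
The map $q^*$ is injective on $H^1$, and the cup product vanishes on $q^*V$. By Theorem \ref{pencils}(3), we have $q^*V\subset f^*H^1(C,\R)$ for a hyperbolic pencil $f\colon X_t\to C$. The classes in $V$, viewed as homomorphisms $G\to\R$, then vanish on $H_f$. Take $H=H_f$ and $Q=Q_f$. The virtually free group $Q$ has first Betti number at least two, so it is not virtually cyclic.
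\end{proof}

\section{Constructing degenerations}

\subsection{Finite extensions}

A finite group can act freely on the fibers of a degeneration and still fix points of the dual complex. The next lemma provides actions for which no part of the group is lost in this way.

\begin{lemma}\label{serre}
For every finite group $A$ there are a variety $V$ over $\M$, a model $\cV$ of $V$, and a Galois covering of $\cV$ with group $A$, such that
\begin{enumerate}
\item the covering is trivial over every irreducible component of $V_0$, and
\item its restriction $W_t\to V_t$ is the universal covering of $V_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{serre}, $A$ acts freely on a simply connected complex projective manifold $Z$ of dimension five. Choose a very ample line bundle $L$ on $Z/A$ whose pullback to $Z$ is also very ample. Let $s_1,s_2,s_3$ be general sections of the pullback, with zero divisors $B_1,B_2,B_3$. For $b=(b_1,b_2,b_3)\in A^3$ put
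$$\Lambda_b=b_1B_1\cap b_2B_2\cap b_3B_3 .$$

We claim that $\Lambda_b\cap a\Lambda_b=\emptyset$ for $a\neq1$. A point $z$ lies in this intersection exactly when each $s_j$ vanishes at the two distinct points $b_j^{-1}z$ and $(ab_j)^{-1}z$. These are six independent linear conditions on $(s_1,s_2,s_3)$, while $z$ varies in dimension five. The claim follows. Consequently $Z\to Z/A$ is trivial over the image of each $\Lambda_b$.

The product of the translates of $s_j$ descends to a section $n_j$ of $L^{|A|}$. Choose general sections $r_1,r_2,r_3$ of $L^{|A|}$, and put
$$V_t=\{n_1+tr_1=n_2+tr_2=n_3+tr_3=0\}\subset Z/A .$$
For small $t\ne0$ this is a smooth complete intersection surface. By the Lefschetz theorem, its preimage $W_t\subset Z$ is connected and simply connected. Let $\cV$ be the closure of this family in $(Z/A)\times D$, with the covering induced by $Z\to Z/A$. The set $V_0$ lies in $\{n_1=n_2=n_3=0\}$, which is the union of the images of the $\Lambda_b$. So each irreducible component of $V_0$ lies in one of these images.
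\end{proof}

\begin{prop}\label{extension}
Let $X$ be a variety over $\M$, and let $G$ contain $G(X)$ as a normal subgroup of finite index. Suppose that $A=G/G(X)$ acts on $X$ by automorphisms over $\M$. Suppose also that this action lifts to an action of $G$ on $\til X_t$ extending the deck action of $G(X)$. Then $G$ is a degeneration group.
\end{prop}

The actions are not required to be faithful.

\begin{proof}
Take $W\to V$ from Lemma \ref{serre}, and put $Y=(X\times W)/A$. The diagonal action is free, so $Y$ is smooth. Choose a model of $Y$ that maps to $\cV$. The covering of $\cV$ pulls back to a covering of this model that is trivial over every component of the central fiber. By Lemma \ref{models}(2), the covering $X\times W\to Y$ is defined by a subgroup of $G(Y)$. Corollary \ref{functor} now gives
$$\til Y_t=\til X_t\times W_t .$$
The group $G$ acts diagonally on this space, through $A$ on the second factor. The action is free, and its quotient is $Y_t$. Hence $G\cong G(Y)$.
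\end{proof}

\subsection{Curves and tori}

\begin{lemma}\label{curves}
Let $Q$ be a nodal group, and let $F\lhd Q$ be free of finite index. There is a curve $C$ over $\M$ with $G(C)=F$, together with an action of $Q/F$ on $C$ that lifts to an action of $Q$ on $\til C_t$ extending the deck action.
\end{lemma}

\begin{proof}
Write $Q$ as the fundamental group of a graph of finite groups $Q_w$ with cyclic edge groups $Q_e$. After subdividing, we may assume that the graph has no loops. Let $T$ be the Bass--Serre tree, and choose a generator of each $Q_e$.

For each $w$ choose a compact connected Riemann surface $C_w$ of genus at least two with a faithful action of $Q_w$. We require that for each edge $e$ at $w$ there be a point with stabilizer $Q_e$, these points lying in distinct orbits. We also require that the generator of $Q_e$ act on the tangent lines at the two ends of $e$ by mutually inverse roots of unity.

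Such surfaces exist by the Riemann existence theorem. Indeed, take a surface of large genus with one puncture for each edge at $w$, and one more puncture. Its fundamental group is free. It can be mapped onto $Q_w$ so that the loop around the puncture for $e$ goes to the chosen generator of $Q_e$, or to its inverse, as required.

Glue the surfaces $Q\times_{Q_w}C_w$ at the chosen points and their translates, according to $T$. The result is an infinite nodal curve with dual graph $T$, on which $Q$ acts. Choose coordinates $x,y$ on the branches of each node that linearize its stabilizer, compatibly with the action of $Q$. Smooth the nodes by $xy=t$. The stabilizer of a node preserves $xy$, so $Q$ acts on the resulting family.

The group $F$ acts freely on $T$. The quotient of the family by $F$ is a family of stable curves, hence is projective. It is a degeneration with dual graph $T/F$, and its generic fiber is the required curve $C$.
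\end{proof}

The Tate curve $\mathcal T$, with $\mathcal T_t=\C^*/t^{\Z}$, has a semistable model whose central fiber is a cycle of rational curves. Thus $G(\mathcal T)=\Z$ and $\til{\mathcal T}_t=\C^*$. The group $\Q^k\rtimes GL_k(\Z)$ acts on $(\C^*)^k$ by
\begin{equation}\label{affine}
(b,M)\cdot z=t^b z^M,
\end{equation}
where $z\mapsto z^M$ is the monomial automorphism defined by $M$. The subgroup $\Z^k$ acts by deck transformations over $\mathcal T_t^k$. Every element induces an automorphism of $\mathcal T^k$ over $\M$, namely a group automorphism followed by translation by a torsion point.

\begin{prop}\label{examples}
Each of the following finitely generated groups $G$ is a degeneration group:
\begin{enumerate}
\item a group whose quotient by a finite normal subgroup is nodal;
\item a virtually abelian group;
\item a group whose quotient by an infinite cyclic normal subgroup is nodal.
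\end{enumerate}
\end{prop}

\begin{proof}
In each case we apply Proposition \ref{extension}.

(1) The group $G$ acts cocompactly on a tree with finite stabilizers, so it has a free normal subgroup $F$ of finite index. This subgroup injects into the nodal quotient $Q$. Take $X=C$ from Lemma \ref{curves}, with $G$ acting through $Q$.

(2) Let $\Z^k\lhd G$ have finite quotient $A$. Since $H^2(A,\Q^k)=0$, the inclusion of $\Z^k$ in $\Q^k$ extends to a homomorphism $G\to\Q^k\rtimes GL_k(\Z)$. Take $X=\mathcal T^k$ with the action \eqref{affine}.

(3) Let $p\colon G\to Q$ be the nodal quotient, with kernel $\langle z\rangle$. As $Q$ is virtually free, its second cohomology with coefficients in any rational representation vanishes. Hence there is a homomorphism $\phi\colon G\to\Q\rtimes\{\pm1\}$ sending $z$ to translation by $1$. Since $G$ is finitely generated, the translation parts have bounded denominators, and $\langle\phi(z)\rangle$ has finite index in $\phi(G)$. It follows that $p$ maps $\ker\phi$ isomorphically onto a finite index subgroup of $Q$.

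Choose a free normal subgroup $F'\lhd Q$ of finite index, and put $F=\ker\phi\cap p^{-1}(F')$. Then $F\times\langle z\rangle$ is normal of finite index in $G$. Let $C$ be the curve given by Lemma \ref{curves} for $p(F)\lhd Q$. Take $X=C\times\mathcal T$, with $G$ acting on $\til X_t=\til C_t\times\C^*$ through $(p,\phi)$. The subgroup $F\times\langle z\rangle$ acts as the deck group, by Corollary \ref{functor}(1).
\end{proof}

\section{Classification}

\subsection{Three-manifold groups}

The following lemma handles non-orientable manifolds.

\begin{lemma}\label{indextwo}
Suppose that $E$ has a subgroup $E^+$ of index at most two that is a finite free product of finite groups and infinite cyclic groups. Then $E$ is nodal.
\end{lemma}

\begin{proof}
The group $E$ is virtually free, so it acts cocompactly and without inversions on a tree $T$ with finite stabilizers. Consider the $E$-invariant subforest formed by the edges with nontrivial stabilizer in $E^+$, and let $S$ be one of its components.

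In $E^+$, every nontrivial finite subgroup lies in a unique maximal finite subgroup, and the latter is its own normalizer. The stabilizers of two adjacent edges lie in a common finite group. So the stabilizers in $E^+$ of all edges of $S$ lie in a single maximal finite subgroup. The stabilizer of $S$ in $E^+$ normalizes this subgroup, and is therefore finite.

Collapsing the components $S$ gives a tree on which $E$ acts cocompactly with finite vertex stabilizers. Its edge stabilizers meet $E^+$ trivially, so they have order at most two.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be the fundamental group of a compact connected $3$-manifold $N$. Then $G$ is a degeneration group if and only if it is virtually free, virtually abelian, or virtually $F\times\Z$ with $F$ free.
\end{theorem}

\begin{proof}
Suppose that $G=G(X)$. By Corollary \ref{functor}(2) we may pass to finite index subgroups, and in particular we may take $N$ orientable. If $G$ is not virtually abelian, Theorem \ref{large} leaves three cases.

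\medskip
\noindent{\bf Case 1:} \emph{$G$ maps onto a non-abelian free group.}

The cup product vanishes on the pullback of the first cohomology of the free group. Theorem \ref{fibration} gives an exact sequence $1\to H\to G\to Q\to1$, with $H$ finitely generated and with $Q$ virtually free but not virtually cyclic. If $H$ is finite, then $G$ is virtually free. Otherwise $H\cong\Z$ by Theorem \ref{three}(2). Choose a free subgroup $F\subset Q$ of finite index that acts trivially on $H$. Its preimage in $G$ is $F\times\Z$.

\medskip
\noindent{\bf Case 2:} \emph{$G$ is of type Nil.}

Here $H^1(G,\R)$ has dimension two and the cup product on it vanishes. By Theorem \ref{fibration}, a quotient of $G$ contains a non-abelian free group. This is impossible, since $G$ is nilpotent.

\medskip
\noindent{\bf Case 3:} \emph{$G=\Z^2\rtimes_M\Z$ is of type Sol.}

Let $\chi\colon G\to\R_{>0}$ have kernel $\Z^2$ and send the generator of $\Z$ to $\lambda$. There is a nonzero homomorphism $\ell\colon\Z^2\to\R$ with
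\begin{equation}\label{eigen}
\ell(gxg^{-1})=\chi(g)\ell(x)\qquad(g\in G,\ x\in\Z^2).
\end{equation}
It is injective because $\lambda$ is irrational. It extends to a cocycle on $G$ with values in $\C_\chi$. This cocycle is not a coboundary, since coboundaries vanish on $\Z^2$. As $q$ is surjective, $H^1(X_t,\C_{\chi\circ q})\ne0$.

By Theorem \ref{pencils}(4), there is a pencil $f\colon X_t\to C$ with $H_f\subset\Z^2$. Then $\ell\circ q$ defines a class $\eta$ in the first cohomology of a smooth fiber of $f$. Let $C^\circ$ be the set of regular values. The group $\pi_1(f^{-1}(C^\circ))$ maps onto $G$. So by \eqref{eigen}, if $\eta\neq0$, it spans a rank one local subsystem of $R^1f_*\C$ on $C^\circ$ with infinite monodromy. Theorem \ref{pencils}(5) therefore forces $\eta=0$.

Since $\ell$ is injective, $H_f$ is trivial. Thus $G=Q_f$ is a quotient of $\orb(C)$. As $G$ is not virtually abelian, $f$ is hyperbolic. By Proposition \ref{key}, $G$ is virtually free. This is impossible, since $G$ contains $\Z^2$.

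\medskip
We turn to the converse. Virtually abelian groups are covered by Proposition \ref{examples}(2). Let $G^+\subset G$ be the subgroup of orientation-preserving loops.

If $G$ is virtually free, then $G^+$ has no one-ended free factor. By Theorem \ref{three}(1) and Lemma \ref{indextwo}, $G$ is nodal, and Proposition \ref{examples}(1) applies.

Finally, let $G$ be virtually $F\times\Z$ with $F$ non-abelian. Then $G^+$ is one-ended. Choose a finite index subgroup of $G^+\cap(F\times\Z)$ that is normal in $G^+$. Its center is an infinite cyclic normal subgroup of $G^+$. By Theorem \ref{three}(3), $G^+$ is the fundamental group of an orientable Seifert-fibered manifold. This manifold is aspherical, and it has non-empty boundary because $F\times\Z$ has cohomological dimension two.

Let $z$ be the class of a regular fiber. The group $G^+/\langle z\rangle$ of the base orbifold is a free product of cyclic groups. It is not virtually cyclic, so it has no nontrivial cyclic normal subgroup. Hence $\langle z\rangle$ is the unique maximal cyclic normal subgroup of $G^+$, and is normal in $G$. By Lemma \ref{indextwo}, $G/\langle z\rangle$ is nodal, and Proposition \ref{examples}(3) applies.
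\end{proof}

\begin{cor}
\mbox{}
\begin{enumerate}
\item The fundamental group of a closed $3$-manifold is a degeneration group if and only if the manifold is finitely covered by $S^3$, by the $3$-torus, or by a connected sum of copies of $S^1\times S^2$.
\item The group of a nontrivial knot in $S^3$ is a degeneration group if and only if the knot is a torus knot.
\end{enumerate}
\end{cor}

\begin{proof}
A closed orientable $3$-manifold with one-ended fundamental group is aspherical. Its group is therefore not virtually $F\times\Z$ with $F$ nontrivial and free. The remaining groups in Theorem \ref{main} are virtually free or virtually $\Z^3$, and (1) follows from geometrization.

The group of a nontrivial knot is neither virtually free nor virtually abelian. It is virtually $F\times\Z$ exactly when the exterior of the knot is Seifert-fibered, that is, for torus knots.
\end{proof}

\subsection{Groups with more than one end}

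\begin{theorem}\label{ends}
Every two-ended group is a degeneration group. A finitely generated group $G$ with infinitely many ends is a degeneration group if and only if $G/H$ is nodal for some finite normal subgroup $H$.
\end{theorem}

\begin{proof}
Two-ended groups are virtually cyclic, so both existence statements follow from Proposition \ref{examples}.

Suppose that $G=G(X)$ has infinitely many ends. Then so does $\til X_t$. By Theorem \ref{pencils}(6) and Stein factorization, there is a proper holomorphic map with connected fibers from $\til X_t$ onto a non-compact Riemann surface $S$. Its fibers are the maximal compact connected analytic subsets of $\til X_t$, so $G$ permutes them. The induced action on $S$ is properly discontinuous, and we obtain a pencil $f\colon X_t\to S/G$.

The components of the preimage in $\til X_t$ of a smooth fiber of $f$ are compact. Hence $H_f$ is finite. The quotient $Q_f$ of $\orb(S/G)$ then has infinitely many ends, so $f$ is hyperbolic. By Proposition \ref{key}, $Q_f$ is nodal.
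\end{proof}

\begin{eg}
Let $A_n$ denote the alternating group. The virtually free group $G=A_5*_{A_4}A_5$ is not a degeneration group. Indeed, a finite normal subgroup of $G$ lies in $A_4$ and is normal in $A_5$, so it is trivial. If $G$ acts on a tree without inversions and with cyclic edge stabilizers, then each copy of $A_5$ fixes a vertex, and $A_4$ fixes the segment between these vertices. Since $A_4$ is not cyclic, the vertices coincide and $G$ fixes a point. Thus $G$ is not nodal. In particular, degeneration groups are not closed under commensurability.
\end{eg}

\subsection{Right-angled Artin groups}

For these groups the answer agrees with the one found for quasiprojective groups by Dimca, Papadima and Suciu \cite{dps}. As in their work, the point is that distinct pencils share no nonzero cohomology class.

\begin{theorem}\label{raag}
A finitely generated right-angled Artin group is a degeneration group if and only if it is a direct product of free groups.
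\end{theorem}

\begin{proof}
Products of free groups occur by Proposition \ref{examples}(1) and Corollary \ref{functor}(1).

Conversely, let $G=G(X)$ be the right-angled Artin group of a finite graph. Let $\alpha_u\in H^1(G,\R)$ be dual to the generator at the vertex $u$. For distinct vertices, $\alpha_u\cup\alpha_v\ne0$ exactly when $u$ and $v$ are adjacent.

Suppose that $u,v,w$ are distinct and that $u$ is adjacent to neither $v$ nor $w$. By Theorem \ref{pencils}(3), the classes $q^*\alpha_u,q^*\alpha_v$ are pulled back by a hyperbolic pencil $f$, and the classes $q^*\alpha_u,q^*\alpha_w$ by a hyperbolic pencil $f'$. The $(1,0)$-part of $q^*\alpha_u$ is a nonzero holomorphic form pulled back by both pencils. Hence they have the same general fibers, and $f=f'$.

So $\alpha_v$ and $\alpha_w$ both come from the virtually free group $Q_f$. Since $H^2(Q_f,\R)=0$, the vertices $v$ and $w$ are not adjacent. Being equal or non-adjacent is therefore an equivalence relation on the vertices, and $G$ is the product of the free groups on its classes.
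\end{proof}

Our proof of Theorem \ref{fibration} uses the surjection $q$ from the discrete fundamental group of a complex fiber. This is not available for $p$-adic degenerations, and we leave the following open.

\begin{qn}
Is Theorem \ref{main} valid for projective strictly semistable schemes over discrete valuation rings of positive residue characteristic?
\end{qn}

\begin{thebibliography}{KKMS}

\bibitem[Ag]{agol} I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning). {\em Doc. Math.} {\bf 18} (2013), 1045--1087.

\bibitem[AFW]{afw} M. Aschenbrenner, S. Friedl and H. Wilton, {\em 3-manifold groups}. EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem[Bea]{beau} A. Beauville, Annulation du $H^1$ pour les fibr\'es en droites plats. {\em Complex algebraic varieties (Bayreuth, 1990)}, Lecture Notes in Math. 1507, Springer, 1992, 1--15.

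\bibitem[Ber]{ber} V. Berkovich, Smooth $p$-adic analytic spaces are locally contractible. {\em Invent. Math.} {\bf 137} (1999), 1--84.

\bibitem[BiMj]{bm} I. Biswas and M. Mj, Quasiprojective three-manifold groups and complexification of three-manifolds. {\em Int. Math. Res. Not.} (2015).

\bibitem[Car]{car} D. Cartwright, Excluded homeomorphism types for dual complexes of surfaces. {\em Nonarchimedean and tropical geometry}, Simons Symposia, Springer, 2016. arXiv:1506.04712.

\bibitem[Cat]{cat} F. Catanese, Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations. {\em Invent. Math.} {\bf 104} (1991), 263--289.

\bibitem[CKO]{cko} F. Catanese, J. Keum and K. Oguiso, Some remarks on the universal cover of an open K3 surface. {\em Math. Ann.} {\bf 325} (2003), 279--286.

\bibitem[Cl]{clem} C. H. Clemens, Degeneration of K\"ahler manifolds. {\em Duke Math. J.} {\bf 44} (1977), 215--290.

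\bibitem[De]{del} P. Deligne, Th\'eorie de Hodge, II. {\em Publ. Math. IH\'ES} {\bf 40} (1971), 5--57.

\bibitem[Dz]{delz} T. Delzant, Trees, valuations and the Green--Lazarsfeld set. {\em Geom. Funct. Anal.} {\bf 18} (2008), 1236--1250.

\bibitem[DPS]{dps} A. Dimca, S. Papadima and A. Suciu, Topology and geometry of cohomology jump loci. {\em Duke Math. J.} {\bf 148} (2009), 405--457.

\bibitem[DiSu]{ds} A. Dimca and A. Suciu, Which $3$-manifold groups are K\"ahler groups? {\em J. Eur. Math. Soc.} {\bf 11} (2009), 521--528.

\bibitem[He]{hempel} J. Hempel, {\em 3-Manifolds}. Ann. of Math. Stud. 86, Princeton University Press, 1976.

\bibitem[KPS]{kps} A. Karrass, A. Pietrowski and D. Solitar, Finite and infinite cyclic extensions of free groups. {\em J. Austral. Math. Soc.} {\bf 16} (1973), 458--466.

\bibitem[KKMS]{kkms} G. Kempf, F. Knudsen, D. Mumford and B. Saint-Donat, {\em Toroidal embeddings I}. Lecture Notes in Math. 339, Springer, 1973.

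\bibitem[Ko]{kol} J. Koll\'ar, Simple normal crossing varieties with prescribed dual complex. {\em Algebr. Geom.} {\bf 1} (2014), 57--68.

\bibitem[NaRa]{nr} T. Napier and M. Ramachandran, Structure theorems for complete K\"ahler manifolds and applications to Lefschetz type theorems. {\em Geom. Funct. Anal.} {\bf 5} (1995), 809--851.

\bibitem[Se]{serre} J.-P. Serre, Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$. {\em Symposium internacional de topolog\'ia algebraica}, Mexico City, 1958, 24--53.

\bibitem[Wi]{wise} D. Wise, {\em The structure of groups with a quasiconvex hierarchy}. Ann. of Math. Stud. 209, Princeton University Press, 2021.

\end{thebibliography}
\end{document}
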